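\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\bf Restriction of $D$-modules ---a short proof of the
truncation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Dsc}{{\cal D}}
\newcommand{\Msc}{{\cal M}}
\newcommand{\Osc}{{\cal O}}
\newcommand{\Hsc}{{\cal H}}
\newcommand{\Csc}{{\cal C}}
\newcommand{\Tsc}{{\cal T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\mvec}{{\bf m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}
\maketitle

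\section{Introduction}

Our aim is to give a short proof of the theorem on which the
$\Dsc$-module algorithms of Oaku and Takayama rest
\cite[Theorem 5.3]{OT}. It represents the restriction of a specializable
$\Dsc$-module to a linear subvariety by a complex of free modules of
finite rank. Their algorithms for tensor product, localization and local
cohomology all reduce to it.

Let $Y=\{t_1=\dots=t_d=0\}$ be a linear subvariety of an affine space $X$
and let $\Msc$ be a coherent left $\Dsc_X$-module. The restriction
$\Msc_Y^\bullet:=\Osc_Y\otimes^L_{\Osc_X}\Msc$ is obtained by reducing a
free resolution of $\Msc$ modulo $t_1,\dots,t_d$. Suppose that the
resolution is adapted to the $V$-filtration. The theorem then says that
only the part of the reduced complex between the smallest and the largest
integral root of the $b$-function is needed.

The proofs known to us that cover all cohomological degrees have four
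steps:
\begin{enumerate}
\item The degree $k$ part of the Koszul complex of $t_1,\dots,t_d$ on
$\gr\Msc$ is exact if $b(k)\neq0$.
\item The Koszul complex on a graded free module resolves its reduction
modulo $t_1,\dots,t_d$.
\item A double complex carries the exactness in step 1 over to the graded
pieces of the reduced resolution.
\item One descends along the filtration.
\end{enumerate}
In \cite{OT}, step 1 is an induction on $d$ by means of a second double
complex. Walther \cite{Walther} extended this method to complexes of
modules, and Arcadias \cite{Arcadias} to bifiltered modules. The induction
can be replaced by a homotopy on the Koszul complex (cf.\ Chen and Dirks
\cite[Section 3]{CD} for the canonical $V$-filtration). That shortens
step 1 but leaves steps 2 and 3 in place.

We replace steps 1--3 by a single lifting argument. Put
$\vartheta:=t_1\partial_{t_1}+\dots+t_d\partial_{t_d}$. The relation that
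defines the $b$-function lifts from $\Msc$ to the resolution $(L,\psi)$,
one basis vector at a time, in the form
$$
b(\vartheta+k)v\equiv\psi hv+h\psi v \pmod{F^{k-1}L}\qquad(v\in F^kL).
$$
Modulo $t_1,\dots,t_d$ the left side becomes $b(k)v$, and step 4 applies
at once. No Koszul complex, double complex, graded module or induction on
$d$ is used. The proof consists of Lemma \ref{lem:comm} and Propositions
\ref{prop:homotopy} and \ref{prop:truncation}. It is the same for the Weyl
algebra and for algebraic or analytic germs, and it gives the theorem of
\cite{OT} (Theorem \ref{th:main} below) on taking stalks.

The ingredients have precedents. Lemma \ref{lem:comm} is standard and is
also used in \cite{OT}. In graded form it says that an Euler operator
corrected by the degree is $D$-linear, which is the basis of Euler--Koszul
homology \cite{MMW}. The lifting is a filtered form of the usual proof
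that a lift of the zero map is null-homotopic
\cite[Theorem 2.2.6]{Weibel}. Proving vanishing by computing one operator
in two ways is the idea of Wigner's lemma \cite[Chapter I]{BW}. For the
$0$-th cohomology, lowering the order by means of $b(k)$ is well known
(\cite{Oaku}, \cite[Section 5.2]{SST}). What we add is that, after the
lifting, the same reduction works in every degree.

The definition of the $b$-function in \cite{OT} needs a correction when
the shift vector is nonzero; see Remark \ref{rem:shift}. Finally, Section
\ref{sec:algorithm} shows how the data in the theorem are computed, so
that the restriction algorithm as a whole is obtained without appeal to
\cite{OT}. That section uses known techniques and is not needed for the
theorem.

\section{V-filtration and adapted resolutions}

Let $K$ be an algebraically closed field with ${\rm char}\,K=0$. Put
$X:=K^{d+n}$, with coordinates $t=(t_1,\dots,t_d)$ and
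$x=(x_1,\dots,x_n)$, and put $Y:=\{t=0\}$. The letter $D$ stands for any
one of the following rings:
\begin{enumerate}
\item the stalk at a point of $Y$ of the sheaf $\Dsc_X$ of algebraic
differential operators;
\item its analytic counterpart, if $K={\bf C}$;
\item the Weyl algebra $A_{d+n}$.
\end{enumerate}
We write $O\subset D$ for the subring of functions and $D'$ for the
corresponding ring of operators on $Y$. The definitions below apply
equally to the sheaf $\Dsc_X|_Y$.

For $k\in\Z$, let $F^kD$ be the set of finite sums of operators
\begin{equation}\label{eq:term}
a\,t^\mu\partial_t^\nu\partial_x^\beta
\qquad(a\in O,\quad|\nu|-|\mu|\le k).
\end{equation}
This is the $V$-filtration. It is increasing and exhaustive, and we have
$F^jD\cdot F^kD\subset F^{j+k}D$ and $\vartheta\in F^0D$.

\begin{lemma}\label{lem:comm}
For $b\in K[\theta]$, $j,m\in\Z$ and $P\in F^jD$, we have
$$ b(\vartheta+m+j)P\equiv P\,b(\vartheta+m)\pmod{F^{j-1}D}. $$
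\end{lemma}

\begin{proof}
If $P$ is of the form (\ref{eq:term}) with $|\nu|-|\mu|\le j$, then
$$
(\vartheta+j)P-P\vartheta=(j-|\nu|+|\mu|)P+
\sum_{i=1}^d\frac{\partial a}{\partial t_i}\,
t_it^\mu\partial_t^\nu\partial_x^\beta\ \in F^{j-1}D.
$$
Hence $(\vartheta+j)P\equiv P\vartheta$ for all $P\in F^jD$. As
$\vartheta\in F^0D$, we get $(\vartheta+j)^qP\equiv P\vartheta^q$ for all
$q\geq0$, and the lemma follows by linearity.
\end{proof}

Let $M$ be a left $D$-module with generators $u_1,\dots,u_r$. A
{\em shift vector} $\mvec=(m_1,\dots,m_r)\in\Z^r$ defines the filtration
$$ F^kM:=\sum_{j=1}^r(F^{k-m_j}D)\,u_j. $$
We call $m_j$ the shift of $u_j$. A free module is always filtered in this
way by means of its canonical basis.

\begin{definition}[{cf.\ \cite[Definition 2.1]{OT}}]
Let $1\le l\le\infty$. An {\em adapted resolution} of $M$ of length $l$ is
a complex of left $D$-modules
$$
L_l\xrightarrow{\psi_l}\cdots\xrightarrow{\psi_2}L_1
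\xrightarrow{\psi_1}L_0\xrightarrow{\psi_0}M\longrightarrow0,
$$
where $L_i=D^{r_i}$ has a shift vector $\mvec_i=(m_{i1},\dots,m_{ir_i})$,
which restricts for each $k\in\Z$ to an exact sequence
\begin{equation}\label{eq:adapted}
F^kL_l\longrightarrow\cdots\longrightarrow F^kL_0\longrightarrow F^kM
\longrightarrow0.
\end{equation}
If $l=\infty$, both sequences continue indefinitely to the left (zero
terms are allowed).
\end{definition}

To treat the two ends like the other terms, we put $L_{-1}:=M$ and
$\psi_{-1}:=0$. If $l$ is finite, we also put $L_{l+1}:=\Ker\psi_l$, with
the filtration induced from $L_l$, and let $\psi_{l+1}$ be the inclusion.
The module $L_{l+1}$ need not be free. We then have
\begin{equation}\label{eq:strict}
\psi_{i+1}(F^kL_{i+1})=F^kL_i\cap\Ker\psi_i
\qquad(-1\le i\le l,\ k\in\Z).
\end{equation}

\section{The $b$-function and its lifting}

\begin{definition}
We say that $M$ is {\em specializable} along $Y$ if some nonzero
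$b\in K[\theta]$ satisfies
\begin{equation}\label{eq:b}
b(\vartheta+k)F^kM\subset F^{k-1}M\qquad\mbox{for all $k\in\Z$.}
\end{equation}
The monic polynomial of least degree with this property is the
{\em $b$-function} of $M$.
\end{definition}

By Lemma \ref{lem:comm}, condition (\ref{eq:b}) is equivalent to
\begin{equation}\label{eq:bgen}
b(\vartheta+m_j)u_j\in F^{m_j-1}M\qquad(j=1,\dots,r).
\end{equation}
The next proposition is the main step.

\begin{proposition}\label{prop:homotopy}
Suppose that $b$ satisfies (\ref{eq:b}) and that an adapted resolution of
$M$ of length $l$ is given. Put $h_{-2}=h_{-1}=0$. Then there are
$D$-linear maps $h_i:L_i\to L_{i+1}$ $(0\le i\le l)$ such that
$h_i(F^kL_i)\subset F^kL_{i+1}$ and
\begin{equation}\label{eq:homotopy}
b(\vartheta+k)v\equiv\psi_{i+1}h_iv+h_{i-1}\psi_iv\pmod{F^{k-1}L_i}
\end{equation}
for all $k\in\Z$ and $v\in F^kL_i$.
\end{proposition}

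\begin{proof}
For $i=-1$, the congruence (\ref{eq:homotopy}) is just (\ref{eq:b}). Let
$i\ge0$ and assume that it holds for $i-1$. Take a basis vector $e$ of
$L_i$, of shift $m$, and put
$$ w:=b(\vartheta+m)e-h_{i-1}\psi_ie\ \in F^mL_i. $$
The congruence for $i-1$, applied to $\psi_ie\in F^mL_{i-1}$, gives
$$
\psi_iw=b(\vartheta+m)\psi_ie-\psi_ih_{i-1}\psi_ie\ \in F^{m-1}L_{i-1},
$$
because $\psi_{i-1}\psi_ie=0$. By (\ref{eq:strict}) for $i-1$, we have
$\psi_iw=\psi_iw'$ with some $w'\in F^{m-1}L_i$. By (\ref{eq:strict}) for
$i$, we then have $w-w'=\psi_{i+1}y$ with some $y\in F^mL_{i+1}$. Put
$h_ie:=y$.

Doing this for each $e$ defines a $D$-linear map $h_i$ which preserves the
filtration and satisfies (\ref{eq:homotopy}) for $v=e$, $k=m$. Multiply
this congruence on the left by $P\in F^{k-m}D$. By Lemma \ref{lem:comm},
the result is (\ref{eq:homotopy}) for $v=Pe$. Every element of $F^kL_i$ is
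a sum of such elements $Pe$.
\end{proof}

\begin{remark}\label{rem:shift}
Condition (\ref{eq:b}) is the property used in the proof of
\cite[Theorem 5.3]{OT}, and it is the definition adopted in
\cite{Walther}. Definition 4.1 of \cite{OT} asks for it only when $k=0$,
and the other cases are derived there from the equality
$\gr^kM=\gr^kD\cdot\gr^0M$, where $\gr^k:=F^k/F^{k-1}$. Whenever this
equality holds, in particular for $\mvec=0$, the two definitions agree by
Lemma \ref{lem:comm}.

For other shifts the equality can fail, and the theorem is then false if
only $k=0$ is required. Indeed, give the generator $1$ of $M=O$ the shift
$-1$. Then $F^{-1}M=M$, so $b=1$ satisfies the condition for $k=0$,
although the restriction of $\Osc_X$ is $\Osc_Y\neq0$.

A polynomial $b_0$ which satisfies only the condition for $k=0$ can still
be used after adding explicit factors. Let $c_m(\theta)$ be the product of
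the $\theta-q$ over the integers $q$ with $1-d\le q\le m-d$ if $m\ge0$,
and with $m\le q\le-1$ if $m<0$. Induction on $|m|$ shows that
$c_m(\vartheta+m)$ equals
$$
\sum_{|\mu|=m}\frac{m!}{\mu!}\,\partial_t^\mu t^\mu\quad(m\ge0),\qquad
\sum_{|\mu|=-m}\frac{(-m)!}{\mu!}\,t^\mu\partial_t^\mu\quad(m<0).
$$
Each term is a product $QP$ with $Q\in F^mD$ and $P\in F^{-m}D$. For
$u\in F^mM$ we have
$b_0(\vartheta+m)QPu\equiv Qb_0(\vartheta)Pu\equiv0$ modulo $F^{m-1}M$.
Hence $b_0\cdot{\rm lcm}(c_{m_1},\dots,c_{m_r})$ satisfies
(\ref{eq:bgen}).
\end{remark}

\section{Truncation of the restriction}

For a left $D$-module $L$, write $tL:=t_1L+\dots+t_dL$. An adapted
resolution gives a complex $C$ of left $D'$-modules with
$$
C_i:=L_i/tL_i\quad(0\le i\le l+1),\qquad C_i:=0\quad\mbox{otherwise}.
$$
Let $F^kC_i$ be the image of $F^kL_i$. The operators (\ref{eq:term}) with
$\mu\neq0$ lie in $tD$. So for $0\le i\le l$ we have
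\begin{equation}\label{eq:FC}
F^kC_i=\bigoplus_{j=1}^{r_i}\ \bigoplus_{|\nu|\le k-m_{ij}}
D'\,\partial_t^\nu e_j,
\end{equation}
where the $e_j$ are the basis vectors of $L_i$. This is the filtration
used in \cite[Section 5]{OT}. It is zero for $k$ small enough.

\begin{proposition}\label{prop:truncation}
Suppose that $b$ satisfies (\ref{eq:b}). Let $k_0,k_1$ be integers with
$k_0\le k_1+1$ such that $k_0\le k\le k_1$ for every integral root $k$ of
$b$. Then the natural maps
\begin{equation}\label{eq:roof}
C\longleftarrow F^{k_1}C\longrightarrow F^{k_1}C/F^{k_0-1}C
\end{equation}
induce isomorphisms on the $i$-th homology for all $i<l$.
\end{proposition}

\begin{proof}
The maps $h_i$ of Proposition \ref{prop:homotopy} are $D$-linear, so they
induce maps on $C$ that preserve the filtration. Since
$b(\vartheta+k)-b(k)\in\vartheta D\subset tD$, the congruence
(\ref{eq:homotopy}) becomes
\begin{equation}\label{eq:scalar}
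b(k)z\equiv\psi hz+h\psi z\pmod{F^{k-1}C_i}
\qquad(z\in F^kC_i,\ 0\le i\le l).
\end{equation}
Thus, if $b(k)\neq0$, $z\in F^kC_i$ and $\psi z\in F^{k-1}C_{i-1}$, then
$$ z-\psi\bigl(b(k)^{-1}hz\bigr)\in F^{k-1}C_i. $$
That is, we can move $z$ from $F^k$ into $F^{k-1}$ by subtracting the
boundary of an element of $F^kC_{i+1}$. This does not change $\psi z$.

A cycle of $C/F^{k_1}C$ is represented by some $z\in F^kC_i$ with
$\psi z\in F^{k_1}C_{i-1}$. We can repeat the step as long as $k>k_1$, so
the cycle is a boundary. For a cycle of $F^{k_0-1}C$, we can repeat the
step until $F^kC_i=0$, so this cycle is a boundary in $F^{k_0-1}C$.
Therefore
$$ H_i(C/F^{k_1}C)=H_i(F^{k_0-1}C)=0\qquad(i\le l). $$
These two complexes are the cokernel of the injection and the kernel of
the surjection in (\ref{eq:roof}). The long exact homology sequences
finish the proof.
\end{proof}

Now let $\Msc$ be a coherent left $\Dsc_X$-module, filtered along $Y$ by
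means of finitely many generators and an arbitrary shift vector. Put
$\Dsc_{Y\to X}:=\Osc_Y\otimes_{\Osc_X}\Dsc_X$.

\begin{theorem}[Oaku--Takayama]\label{th:main}
Take an adapted resolution of $\Msc$ of length $l$, with terms
$\Dsc_X^{r_i}$. Suppose that $b$ satisfies (\ref{eq:b}) at every point of
$Y$, and choose $k_0,k_1$ as in Proposition \ref{prop:truncation}. Let
$\Tsc$ be the induced complex with terms
$$
\Tsc^{-i}:=\frac{F^{k_1}(\Dsc_{Y\to X}^{r_i})}
{F^{k_0-1}(\Dsc_{Y\to X}^{r_i})}\qquad(0\le i\le l),
$$
which are free $\Dsc_Y$-modules of finite rank by (\ref{eq:FC}).
\begin{enumerate}
\item We have $\Hsc^{-i}(\Msc_Y^\bullet)\simeq\Hsc^{-i}(\Tsc)$ for $i<l$.
\item If $l=\infty$, then $\Msc_Y^\bullet$ is quasi-isomorphic to $\Tsc$.
\item If $l\ge d+1$, then $\Msc_Y^\bullet$ is quasi-isomorphic to
$$
0\to\Tsc^{-d}/\psi_{d+1}(\Tsc^{-d-1})\to\Tsc^{-d+1}\to\cdots\to\Tsc^0\to0,
$$
and $\Msc_Y^\bullet=0$ if $b$ has no integral root.
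\end{enumerate}
The same holds over any open subset of $Y$, and in the analytic category.
\end{theorem}

\begin{proof}
Let $\Csc$ be the complex with terms $\Dsc_{Y\to X}^{r_i}$ in degree $-i$.
Continuing the resolution by flat modules, we see that $\Csc$ is the part
in degrees $\ge-l$ of a complex representing $\Msc_Y^\bullet$. The maps
$\Csc\leftarrow F^{k_1}\Csc\to\Tsc$ are morphisms of complexes of
$\Dsc_Y$-modules. By Proposition \ref{prop:truncation}, applied at each
stalk, they induce isomorphisms on $\Hsc^{-i}$ for $i<l$; the auxiliary
term $C_{l+1}$ does not affect these degrees. This proves 1 and 2. As
$\Osc_Y$ has flat dimension $d$ over $\Osc_X$, the complex
$\Msc_Y^\bullet$ has no cohomology in degrees $<-d$, and 3 follows. If $b$
has no integral root, take $k_0=k_1+1$, so that $\Tsc=0$.
\end{proof}

\begin{example}
Let $d=2$ and $M:=D/(DP_1+DP_2)$, where $P_j:=\partial_{t_j}-a_j$ with
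$a_j\in K$. Give the generator the shift $0$; then $b(\theta)=\theta$. An
adapted resolution has bases $\{e\}$, $\{e_1,e_2\}$, $\{f\}$, of shifts
$0$, $1$, $2$ respectively, with $\psi e_j=P_je$ and
$\psi f=P_1e_2-P_2e_1$. In Proposition \ref{prop:homotopy} we can take
$$
he=t_1e_1+t_2e_2,\qquad he_1=-t_2f,\qquad he_2=t_1f,\qquad hf=0.
$$
Indeed, $\psi h+h\psi$ multiplies each basis vector of shift $m$ by
$\vartheta+m-a_1t_1-a_2t_2$, which is $b(\vartheta+m)$ modulo $F^{-1}D$.
With $k_0=k_1=0$, the truncated complex is $D'$ placed in degree $0$.
\end{example}

\section{Gr\"obner bases and the restriction algorithm}
\label{sec:algorithm}

Put $A:=A_{d+n}$. Let $M=A^r/N$ be given by generators of $N$, fix
$\mvec\in\Z^r$, and put $\Msc:=\Dsc_X\otimes_AM$. We assume that the input
is defined over a computable field in which the integral roots of a
polynomial can be found, such as ${\bf Q}$. We use the following standard
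fact (see e.g.\ \cite{BGV}). For submodules of finite free modules over a
Weyl algebra with central variables adjoined, Gr\"obner bases compute
syzygies, intersections and presentations of subquotients, and they
eliminate either central variables or all the Weyl variables.

First we construct an adapted resolution by homogenization
(cf.\ \cite{Oaku}, \cite[Section 3]{OT}). Adjoin a central variable $s$
and grade $A[s]^r$ by
$$
\deg\partial_{t_i}=\deg s=1,\quad\deg t_i=-1,\quad
\deg x_i=\deg\partial_{x_i}=0,\quad\deg e_j=m_j.
$$
Setting $s=1$ maps the degree $k$ part bijectively onto $F^k(A^r)$. Let
$N'$ be generated by homogeneous lifts of the generators of $N$, and put
$$
\widetilde N:=\{v\in A[s]^r\mid s^qv\in N'\mbox{ for some $q\ge0$}\}.
$$
This graded submodule is computed by adjoining a central variable $s'$ and
the elements $(1-ss')e_j$ to $N'$, and then eliminating $s'$. For
$v\in N$, the lift of $v$ of any sufficiently high degree lies in $N'$, so
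all its homogeneous lifts lie in $\widetilde N$. Hence $s=1$ identifies
the degree $k$ part of $\widetilde M:=A[s]^r/\widetilde N$ with $F^kM$.
Now compute a graded free resolution of $\widetilde M$ by taking
homogeneous generators of successive syzygies, and set $s=1$. Its degree
$k$ part becomes (\ref{eq:adapted}), so the result is adapted.

Next we compute the $b$-function by adjoining a variable for the Euler
operator (cf.\ \cite{BL}). Multiplication by $s$ on $\widetilde M$
corresponds to the inclusions $F^{k-1}M\subset F^kM$. Thus
$\gr M=A^r/N_0$ with $N_0:=\widetilde N|_{s=0}$. Let $\theta$ be central,
and let $J\subset A[\theta]^r$ be generated by $N_0$ and the elements
$(\theta-\vartheta-m_j)e_j$.

\begin{lemma}\label{lem:bcompute}
For $b\in K[\theta]$, the following are equivalent:
\begin{enumerate}
\item $b(\theta)e_j\in J$ for all $j$;
\item (\ref{eq:b}) holds for $M$;
\item (\ref{eq:b}) holds for $\Msc$ at every point of $Y$.
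\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:bgen}), condition 2 means that $b(\vartheta+m_j)e_j\in N_0$
for all $j$. This implies 1, since
$b(\theta)e_j-b(\vartheta+m_j)e_j\in J$. For the converse, define a left
$A$-linear map $\varepsilon:A[\theta]^r\to A^r$ by
$\varepsilon(\theta^qe_j):=(\vartheta+m_j)^qe_j$. It vanishes on
$A[\theta](\theta-\vartheta-m_j)e_j$. For homogeneous $P\in A$ of degree
$j$, the congruence of Lemma \ref{lem:comm} is an equality. Hence
$\varepsilon(\theta^qv)=(\vartheta+k)^qv$ for $v\in A^r$ homogeneous of
degree $k$. As $N_0$ is graded, we get $\varepsilon(J)\subset N_0$, so 1
implies 2.

By (\ref{eq:bgen}) again, 2 implies 3. Assume 3, and consider the ideal of
those $a\in K[t,x]$ for which $a\,b(\vartheta+m_j)u_j\in F^{m_j-1}M$. It
contains $t_1,\dots,t_d$. Clearing denominators at each point shows that
it has no zero on $Y$. So it is the unit ideal, which gives 2.
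\end{proof}

Since $\Dsc_X$ is flat over $A$ and $\Dsc_Y$ is flat over $A_n$, we have
$\Hsc^{-i}(\Msc_Y^\bullet)=\Dsc_Y\otimes_{A_n}H_i(C)$ for $i<l$, where $C$
is formed with $D=A$. Proposition \ref{prop:truncation} therefore proves
the correctness of the following form of \cite[Algorithm 5.4]{OT}.

\begin{algorithm}[Restriction to $Y$]\mbox{}

\noindent Input: generators of $N\subset A^r$, and $\mvec\in\Z^r$.

\noindent Output: presentations of $\Hsc^{-i}(\Msc_Y^\bullet)$ for
$0\le i\le d$, if $\Msc$ is specializable along $Y$.
\begin{enumerate}
\item Compute $\widetilde N$ and $J$.
\item Compute by elimination a generator $b$ of the ideal of polynomials
that satisfy condition 1 of Lemma \ref{lem:bcompute}. If $b=0$, report
that $\Msc$ is not specializable and stop.
\item If $b$ has no integral root, return zero for all $i$. Otherwise let
$k_0$ and $k_1$ be its smallest and largest integral roots.
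\item Compute a graded free resolution of $\widetilde M$ of length $d+1$
and set $s=1$.
\item Form the complex $F^{k_1}C/F^{k_0-1}C$ of finite free $A_n$-modules
in degrees $0,\dots,d+1$ by (\ref{eq:FC}). Return presentations of its
homology modules $H_0,\dots,H_d$.
\end{enumerate}
\end{algorithm}

\begin{thebibliography}{99}
\bibitem{Arcadias} R.~Arcadias, Filtered restriction of geometric
$\Dsc$-modules, arXiv:1201.4259.
\bibitem{BL} C.~Berkesch, A.~Leykin, Algorithms for Bernstein--Sato
polynomials and multiplier ideals, Proceedings of ISSAC 2010, ACM.
\bibitem{BW} A.~Borel, N.~Wallach, {\em Continuous Cohomology, Discrete
Subgroups, and Representations of Reductive Groups}, Princeton University
Press, 1980.
\bibitem{BGV} J.~Bueso, J.~G\'omez-Torrecillas, A.~Verschoren,
{\em Algorithmic Methods in Non-Commutative Algebra}, Kluwer, 2003.
\bibitem{CD} Q.~Chen, B.~Dirks, On $V$-filtration, Hodge filtration and
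Fourier transform, arXiv:2111.04622.
\bibitem{MMW} L.~F.~Matusevich, E.~Miller, U.~Walther, Homological methods
for hypergeometric families, J. Amer. Math. Soc. 18 (2005), 919--941.
\bibitem{Oaku} T.~Oaku, Algorithms for $b$-functions, restrictions, and
algebraic local cohomology groups of $D$-modules, Adv. in Appl. Math. 19
(1997), 61--105.
\bibitem{OT} T.~Oaku, N.~Takayama, Algorithms for $D$-modules
---restriction, tensor product, localization, and local cohomology groups,
arXiv:math/9805006; J. Pure Appl. Algebra 156 (2001), 267--308. Our
references and comments concern the version of May 1998.
\bibitem{SST} M.~Saito, B.~Sturmfels, N.~Takayama, {\em Gr\"obner
Deformations of Hypergeometric Differential Equations}, Springer, 2000.
\bibitem{Walther} U.~Walther, Algorithmic computation of de Rham
cohomology of complements of complex affine varieties, J. Symbolic Comput.
29 (2000), 795--839; arXiv:math/9807176.
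\bibitem{Weibel} C.~Weibel, {\em An Introduction to Homological Algebra},
Cambridge University Press, 1994.
\end{thebibliography}

\end{document}
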